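\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\EE{\mathbb{E}}
\def\cD{\mathcal{D}}\def\cH{\mathcal{H}}\def\cT{\mathcal{T}}\def\cY{\mathcal{Y}}

\begin{document}

\title{\large\bf The reversibility conjecture for the generalized
Fleming-Viot processes with mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(\Xi,A)$-Fleming-Viot process describes a population whose
genealogy is the $\Xi$-coalescent and whose types mutate with
generator $A$. Li, Liu, Xiong and Zhou conjectured that, for two types
with symmetric mutation, it is reversible only when the genealogy is
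Kingman's coalescent. We disprove this conjecture for every mutation
rate. We also prove that it holds for all $\Lambda$-coalescents, and
whenever the non-Kingman part of the total coalescence rate of $n$
blocks is $o(n)$. The order $o(n)$ cannot be replaced by $O(n)$. For
these two classes, Kingman's coalescent apart, we find all reversible
laws, with no restriction on the type space and no irreducibility
assumption.
\end{abstract}

\section{Introduction}

The classical Fleming-Viot process models the frequencies of types in
a large population under resampling and mutation; see Ethier and Kurtz
\cite{EK}. Its genealogy is Kingman's coalescent. It has a reversible
law when mutation is parent independent, that is, when
\begin{equation}\label{pim}
Af(\cdot)=\frac\theta2\int_E(f(y)-f(\cdot))\,\nu_0(dy)
\end{equation}
for some $\theta>0$ and some probability measure $\nu_0$. Li, Shiga
and Yao \cite{LSY} proved the converse for irreducible mutation on a
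locally compact separable type space $E$. Other proofs are due to
Handa \cite{H02} and to Schmuland and Sun \cite{SS}.

Kingman's coalescent can be replaced by a $\Lambda$-coalescent
(Pitman \cite{P}, Sagitov \cite{Sa}), in which many blocks may merge
at once, or by a $\Xi$-coalescent (see Schweinsberg \cite{Sch}), in
which several mergers may be simultaneous. The resulting
$(\Xi,A)$-Fleming-Viot process was constructed by Birkner et al
\cite{BBMST} for jump mutation, and by Li, Liu, Xiong and Zhou
\cite{LLXZ} for Feller mutation.

Theorem 4.4 of \cite{LLXZ} states that, under irreducible mutation,
reversibility forces both (\ref{pim}) and Kingman's coalescent. It
excludes one case, in which $E$ has two points and $\nu_0$ is uniform.
In that case the authors ruled out reversibility for three special
kinds of $\Lambda$-coalescents and for the Poisson-Dirichlet
coalescent, using moments of order up to six. In Remark 4.9 they
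conjectured that the conclusion holds for every $\Xi$. The same
symmetric case is excluded from the irreversibility theorem of Handa
\cite{H14}, who studied a model in which mutation also acts by jumps.
For a related model with mutation jumps and no resampling,
Giardin\`a and M\"ohle \cite{GM} recently determined which beta laws
give a reversible process.

In this paper we show that the conjecture is false. For every mutation
rate there is a continuum of $\Xi$-coalescents, different from
Kingman's, for which the symmetric two-type process is reversible
(Theorem \ref{counter}). The exception in \cite{LLXZ} therefore cannot
be removed. We also show that a counterexample must have simultaneous
collisions, and that the non-Kingman part $\beta_n$ of its total
coalescence rate must grow at least linearly (Theorem \ref{irrev}).
This contains all the examples of \cite{LLXZ} and settles the problem
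for $\Lambda$-coalescents. In our counterexamples $\beta_n$ grows
exactly linearly. Finally, we remove the irreducibility assumption:
for arbitrary Feller mutation and non-Kingman resampling, every
reversible law is a mixture of constant populations and symmetric
two-type equilibria (Theorem \ref{reduce}).

The counterexample starts from a reversible operator on $[0,1]$,
defined through two convolution equations in the quadrant. The main
work is to show that this operator comes from a positive measure
$\Xi$. For this we use an extension of the representation of Griffiths
\cite{G}, who wrote the $\Lambda$-Fleming-Viot generator as an average
of second derivatives.

Section 2 fixes the notation. Section 3 reduces the problem to two
types, and Section 4 contains the irreversibility results. The
counterexample is built in Section 5. The convolution estimates that
it needs are proved in the Appendix.

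\section{The $(\Xi,A)$-Fleming-Viot process}

Let $\Delta=\{z:z_1\ge z_2\ge\cdots\ge0,\ \sum z_i\le1\}$ and
$\|z\|^2=\sum z_i^2$. Let $\Xi=\Xi_0+\sigma^2\delta_{\mathbf0}$ be a
nonzero finite measure on $\Delta$ with $\Xi_0(\{\mathbf0\})=0$, and
put $\Xi^*(dz)=\|z\|^{-2}\Xi_0(dz)$. In the $\Xi$-coalescent each pair
of blocks merges at rate $\sigma^2$. In addition, at rate $\Xi^*(dz)$,
each block independently enters box $i$ with probability $z_i$, or no
box with probability $1-\sum z_i$, and blocks in the same box merge.
Kingman's coalescent is the case $\Xi_0=0$. The $\Lambda$-coalescents
are those with $\Xi_0(z_2>0)=0$.

Let $p_n(z)$ be the probability that some two out of $n$ blocks enter
the same box. Put
\[
\beta_n=\int p_n(z)\,\Xi^*(dz),\qquad
\lambda_n=\sigma^2\binom n2+\beta_n,\qquad
a_2=\Xi(\Delta),\qquad a_3=\int\sum_iz_i^3\,\Xi^*(dz).
\]
Then $\lambda_n$ is the total coalescence rate of $n$ blocks, and
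\begin{equation}\label{rates}
\lambda_2=a_2,\qquad \lambda_3=3a_2-2a_3,\qquad
0\le\lambda_n-\lambda_{n-1}\le(n-1)a_2 .
\end{equation}
Note that $a_3>0$ if and only if $\Xi_0\neq0$.

Let $E$ be a Polish space, $M_1(E)$ the space of probability measures
on $E$, and $(P_t)$ a Feller semigroup on $E$ with generator $A$. The
$(\Xi,A)$-Fleming-Viot process $X$ is the $M_1(E)$-valued Markov
process determined by the following moment duality; see Section 3 of
\cite{LLXZ}. The measure $\EE_\mu X_t^{\otimes n}$ is the joint law of
the types of $n$ individuals whose genealogy over time $t$ is the
$\Xi$-coalescent, whose ancestors have independent types with law
$\mu$, and whose types mutate along the branches according to $(P_t)$.
Let $L$ be the generator of $X$. For $f\in\cD(A)$ and
$F(\mu)=\mu(f)$, the duality gives $LF=\mu(Af)$ and
\begin{equation}\label{low}
\begin{split}
L(F^2)&=2F\mu(Af)+a_2(\mu(f^2)-F^2),\\
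L(F^3)&=3F^2\mu(Af)+3(a_2-a_3)(F\mu(f^2)-F^3)+a_3(\mu(f^3)-F^3).
\end{split}
\end{equation}
A probability law $\Pi$ on $M_1(E)$ is \emph{reversible} if
$(X_0,X_t)$ and $(X_t,X_0)$ have the same law for all $t$ when $X_0$
has law $\Pi$.

The \emph{symmetric two-type process} has $E=\{e_1,e_2\}$ and $A$
given by (\ref{pim}) with $\nu_0$ uniform. Write $x=\mu(\{e_1\})$ and
$v(x)=x(1-x)$. Let $\delta_z=\sum z_i(\epsilon_i-x)$, where the
$\epsilon_i$ are independent Bernoulli$(x)$ variables, and put
$T_zf(x)=\EE f(x+\delta_z)$. On polynomials,
\begin{equation}\label{gen}
Lf=\frac{\sigma^2}2vf''+\frac\theta2\Big(\frac12-x\Big)f'+Bf,\qquad
B=\int(T_z-I)\,\Xi^*(dz).
\end{equation}
The operator $L$ does not raise degrees, and the coefficient of $x^n$
in $Lx^n$ is $-\lambda_n-n\theta/2$. Hence there is a unique invariant
law $\pi$, and it is invariant under $x\mapsto1-x$. By (\ref{low}),
$\int v\,d\pi=\theta/(4a_2+4\theta)>0$. The semigroup acts on
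polynomials as $e^{tL}$. So the process is reversible if and only if
$L$ is symmetric on polynomials in $L^2(\pi)$.

We write $f[x,y]$ and $f[x,x,y]$ for divided differences. The symbols
$\lesssim$ and $\asymp$ denote inequalities up to absolute constants.

\section{Reduction to two types}

For a law $\Pi$ on $M_1(E)$ put $m_n=\int\mu^{\otimes n}\,\Pi(d\mu)$.

\begin{lemma}\label{third}
Suppose that $\Xi_0\ne0$ and that $\Pi$ is reversible. Then for every
bounded measurable $f$,
\begin{equation}\label{skew}
\int\big(\mu(f^3)-3\mu(f)\mu(f^2)+2\mu(f)^3\big)\,\Pi(d\mu)=0 .
\end{equation}
Moreover, $\Pi$-a.e.\ $\mu$ is carried by at most two points.
\end{lemma}

\begin{proof}
Let $f\in\cD(A)$. By reversibility, $L(F^3)-3FL(F^2)+3F^2LF$ has
integral zero. By (\ref{low}) this function is $a_3$ times the
integrand in (\ref{skew}). Polarization gives
\[
2m_3(f\otimes g\otimes h)=m_2(fg\otimes h)+m_2(fh\otimes g)
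+m_2(gh\otimes f)-m_1(fgh).
\]
Since $\cD(A)$ determines measures, this is an identity between signed
measures on $E^3$, and (\ref{skew}) holds for all bounded $f$. The
right side does not charge triples of distinct points. Hence neither
does $m_3$.
\end{proof}

Call $e\in E$ a \emph{trap} if $P_t(e,\{e\})=1$ for all $t$. Call
$\{e_1,e_2\}$ a \emph{symmetric pair} if the mutation process cannot
leave this set and jumps between its two points at equal positive
rates.

\begin{theorem}\label{reduce}
Suppose that $\Xi_0\neq0$. A law on $M_1(E)$ is reversible if and only
if it is a mixture of laws of the following two kinds:

(a) the point mass at $\delta_e$, where $e$ is a trap;

(b) the invariant law of the process on a symmetric pair, in the case
that this two-type process is reversible.
\end{theorem}

\begin{proof}
Such mixtures are clearly reversible. Conversely, let $\Pi$ be
reversible. If $H\ge0$ is a bounded invariant function, then
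$H(X_0)=H(X_t)$ a.s., so the measure $H\Pi$ is also reversible. Hence
almost all ergodic components of $\Pi$ are reversible, and we may
assume that $\Pi$ is ergodic.

Reversibility gives $m_2(P_tf\otimes g)=m_2(f\otimes P_tg)$.
Invariance and (\ref{low}) give
\[
a_2m_1(fg)=a_2m_2(f\otimes g)-m_2(Af\otimes g)-m_2(f\otimes Ag).
\]
Together they show that $m_1(gP_tf)=m_1(fP_tg)$. Thus the mutation
process $Z$ with initial law $m_1$ is reversible.

By duality,
$\EE_\mu X_t^{\otimes3}\ge e^{-\lambda_3t}(\mu P_t)^{\otimes3}$. By
Lemma \ref{third} and invariance, for $\Pi$-a.e.\ $\mu$ and all
rational $t\ge0$ the measure $\mu P_t$ is carried by at most two
points. In particular $P_t(x,\cdot)$ is purely atomic for $m_1$-a.e.\
$x$. Given $Z_t$, the variables $Z_0$ and $Z_{2t}$ are independent
with law $P_t(Z_t,\cdot)$. So $P_t(Z_t,\{Z_0\})>0$ a.s. For
$N=\{x:P_{2t}(x,\{x\})=0\}$ we have
\[
0=\mathbb P(Z_0\in N,\,Z_{2t}=Z_0)=\EE[1_N(Z_0)P_t(Z_t,\{Z_0\})],
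\]
and hence $m_1(N)=0$.

It follows that for $\Pi$-a.e.\ $\mu$ the support of $\mu P_t$
increases with rational $t$. The union $E_\mu$ of these supports has
at most two points. By continuity in $t$, the mutation process cannot
leave $E_\mu$. So the process started at $\mu$ stays in $M_1(E_\mu)$.
By the ergodic theorem, $\Pi$ is carried by $M_1(E_\mu)$ for a typical
$\mu$.

We may therefore assume that $E$ has at most two points. If it has one
point, or if one of the two mutation rates is zero, then (\ref{low})
and ergodicity give case (a). Otherwise put
$u=\mu(\{e_1\})-\mu(\{e_2\})$. Then $Lu=-c(u-\bar u)$ with $c>0$ and
$|\bar u|<1$, and
\[
L(u^2)=-2cu(u-\bar u)+a_2(1-u^2).
\]
Write $u_n=\int u^n\,d\Pi$. Invariance gives $u_1=\bar u$ and $u_2<1$,
and (\ref{skew}) gives $u_3=u_1$. The identity
$\int uL(u^2)\,d\Pi=\int u^2Lu\,d\Pi$ now reads $c\bar u(1-u_2)=0$. So
$\bar u=0$, which means that the two rates are equal.
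\end{proof}

\section{The irreversibility}

We now consider the symmetric two-type process. Let $J(x,\cdot)$ be
the integral of the law of $x+\delta_z$ against $\Xi^*(dz)$. Since
$\EE\delta_z=0$ and $\EE\delta_z^2=v(x)\|z\|^2$, the measure
$(y-x)^2J(x,dy)$ has mass $\Xi_0(\Delta)v(x)$, and
\[
Bf(x)=\int f[x,x,y]\,(y-x)^2J(x,dy).
\]
We shall use the elementary identities
\begin{gather}
B(x^2f)-2xB(xf)+x^2Bf=\int f(y)(y-x)^2J(x,dy),\label{comm}\\
f(x)h[x,x,y]+f(y)h[y,y,x]=(fh')[x,y]-f[x,y]\,h[x,y].\label{dd}
\end{gather}

\begin{lemma}\label{crit}
Let $\pi$ be a finite measure on $[0,1]$, and put
$K(dx,dy)=\pi(dx)(y-x)^2J(x,dy)$. Then $L$ is symmetric on polynomials
in $L^2(\pi)$ if and only if $K$ is symmetric and $\int Lf\,d\pi=0$
for all polynomials $f$.
\end{lemma}

\begin{proof}
If $L$ is symmetric, then so is $f\mapsto L(x^2f)-2xL(xf)+x^2Lf$. This
operator equals $\sigma^2vf$ plus the right side of (\ref{comm}), so
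$K$ is symmetric. Also $\int Lf\,d\pi=\int fL1\,d\pi=0$.

Conversely, let $H'=fh'$. By (\ref{dd}) and the symmetry of $K$,
\[
\int fLh\,d\pi=\int LH\,d\pi-\frac{\sigma^2}2\int vf'h'\,d\pi
-\frac12\int f[x,y]\,h[x,y]\,K(dx,dy).
\]
The first term on the right vanishes, and the other two are symmetric
in $f$ and $h$.
\end{proof}

\begin{lemma}\label{linear}
If the symmetric two-type process is reversible, then
\[
\Xi_0(\Delta)\int v\,d\pi\lesssim\liminf_{n\to\infty}\beta_n/n .
\]
\end{lemma}

\begin{proof}
Put $\psi(\delta)=\delta1_{\{|\delta|>1/n\}}$. On $\{|y-x|>1/n\}$ the
measure $\pi(dx)J(x,dy)$ is finite and symmetric. So the antisymmetric
function $\psi(y-x)(x+y-1)$ has integral zero. That is,
\[
K(|y-x|>1/n)=\int\pi(dx)(1-2x)\int\EE\psi(\delta_z)\,\Xi^*(dz).
\]
We have $|\EE\psi(\delta_z)|\le n\EE\delta_z^2\le n\|z\|^2$. Since
$\EE\delta_z=0$, we also have $|\EE\psi(\delta_z)|\le1/n$.

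Let $N$ be the number of pairs among $n\ge2$ blocks that enter the
same box, and let $w=n\|z\|$. Then $\EE N\asymp w^2$ and
$\EE N^2\le\EE N+(\EE N)^2+w^3$. Hence
$p_n(z)\ge(\EE N)^2/\EE N^2\gtrsim\min(1,w^2)$, and so
$|\EE\psi(\delta_z)|\lesssim p_n(z)/n$. We obtain
$K(|y-x|>1/n)\lesssim\beta_n/n$. As $n\to\infty$ the left side tends
to the total mass of $K$, which is $\Xi_0(\Delta)\int v\,d\pi$.
\end{proof}

The first part of the next proof is a moment version of the
characterization of the Dirichlet law by Darroch and Ratcliff
\cite{DR} and Fabius \cite{F}.

\begin{lemma}\label{lambda}
If $\Xi_0\ne0$ and $\Xi_0(z_2>0)=0$, then the symmetric two-type
process is not reversible.
\end{lemma}

\begin{proof}
Suppose that it is reversible, and regard $\Xi_0$ as a measure on
$(0,1]$. The restriction of $K$ to $\{x<y\}$ is the image of
$x(1-x)^2\pi(dx)\Xi_0(dz)$ under $(x,z)\mapsto(x,x+z(1-x))$. Normalize
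this restriction to a probability measure, and put
$(Y_1,Y_2,Y_3)=(x,y-x,1-y)$. Then $Y_1$ is independent of
$Y_2/(1-Y_1)$. By Lemma \ref{crit} and the symmetry of the two types,
$K$ is invariant under $(x,y)\mapsto(1-y,1-x)$. So $(Y_3,Y_2,Y_1)$ has
the same law as $(Y_1,Y_2,Y_3)$, and all three variables are a.s.\
positive.

For $0\le i\le n$ put
\[
f_n(i)=\frac{\EE[Y_1^{i+1}(1-Y_1)^{n-i}]}{\EE[Y_1^i(1-Y_1)^{n-i}]}.
\]
If $i+j+k=n$, then raising $i$, $k$ or $j$ by one multiplies
$\EE Y_1^iY_2^jY_3^k$ by $f_n(i)$, $f_n(k)$ or $1-f_n(i)-f_n(k)$,
respectively. Start from $(i,n-i,0)$ and raise $i$ and $k$ in either
order. This gives $f_n(i)f_{n+1}(0)=f_n(0)f_{n+1}(i)$. Hence
$f_n(i)=c_i/d_n$ for positive sequences with $c_0=1$. Raising $i$ and
$j$ in either order then gives
\[
c_{i+1}-c_i=d_{n+1}-d_n,\qquad 0\le i\le n .
\]
So all these differences equal one constant $h\ge0$, and
$\EE Y_1^n=\prod_{i<n}(1+ih)/(d_0+ih)$.

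If $h=0$, then $Y_1$ is constant. The restriction of $\pi$ to $(0,1)$
is then a point mass, which must sit at $1/2$. This gives
$Y_1=Y_3=1/2$ and contradicts $Y_2>0$. So $h>0$ and $Y_1$ has a beta
law. Therefore the restriction of $\pi$ to $(0,1)$ is a multiple of
the Beta$(a,a)$ law for some $a>0$.

Let $R_n$ be the orthonormal polynomials of $\pi$. Since $L$ is
symmetric and does not raise degrees,
$LR_n=-(\lambda_n+n\theta/2)R_n$. As $Lf(1)=-\theta f'(1)/4$, we get
\begin{equation}\label{bdry}
R_n'(1)=(4\lambda_n/\theta+2n)R_n(1).
\end{equation}
The Christoffel-Darboux formula \cite[Section 3.2]{Sz} states that
$\sum_{k<n}R_k^2=\alpha_n(R_n'R_{n-1}-R_nR_{n-1}')$, where
$\alpha_n=\int xR_nR_{n-1}\,d\pi$, so that $|\alpha_n|\le1$. By
(\ref{bdry}) and (\ref{rates}),
\[
1\le\sum_{k<n}R_k(1)^2\le(4a_2n/\theta+2)\,|R_n(1)R_{n-1}(1)| .
\]
Hence $\sum R_n(1)^2=\infty$. Bessel's inequality for $1_{\{1\}}$
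gives $\pi(\{1\})=0$, and by symmetry $\pi(\{0\})=0$.

Thus $\pi$ is the Beta$(a,a)$ law. The $R_n$ are Jacobi polynomials,
and their differential equation gives
$R_n'(1)/R_n(1)=n(n+2a-1)/a$. Now (\ref{bdry}) yields
$\lambda_n=\theta n(n-1)/(4a)$. So $\lambda_3=3\lambda_2$, and $a_3=0$
by (\ref{rates}). This contradicts $\Xi_0\neq0$.
\end{proof}

Theorem \ref{reduce} and Lemmas \ref{linear} and \ref{lambda} give the
following result.

\begin{theorem}\label{irrev}
Let $\Xi_0\ne0$. Suppose that the $\Xi$-coalescent is a
$\Lambda$-coalescent, or that $\liminf\beta_n/n=0$. Then, for every
Polish space $E$ and every Feller generator $A$, the reversible laws
of the $(\Xi,A)$-Fleming-Viot process are exactly the laws carried by
$\{\delta_e:e\mbox{ is a trap}\}$.
\end{theorem}

Irreducible mutation on at least two types has no trap. So, in the
setting of \cite{LSY}, a $\Lambda$-Fleming-Viot process with at least
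two types is reversible if and only if it is the classical process
with parent independent mutation. The second hypothesis of the theorem
holds whenever $\Xi^*$ is finite, and in particular for the
Poisson-Dirichlet coalescent.

\section{A reversible process with simultaneous multiple collisions}

\begin{theorem}\label{counter}
There is $\gamma_0>0$ with the following property. For every
$\theta>0$ and every $0<\gamma<\gamma_0$ there is a finite measure
$\Xi=\Xi_0+\frac\theta2\delta_{\mathbf0}$ with
\begin{equation}\label{betan}
\beta_n=\frac\theta2\sum_{j=2}^n\frac{\gamma(j-1)}{j+\gamma},\qquad
n\ge2,
\end{equation}
for which the symmetric two-type process with mutation parameter
$\theta$ is reversible. In particular $\Xi_0\neq0$ and
$\beta_n/n\to\theta\gamma/2$.
\end{theorem}

By a linear time change we may take $\theta=2$ and $\sigma=1$. Put
$C=\gamma(1+\gamma)$.

In the rest of the paper $(s,t)$ is a point of the positive quadrant,
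$*$ is convolution on the quadrant, and
\[
r=s+t,\qquad m=\min(s,t),\qquad D=\partial_s-\partial_t .
\]
Thus $D$ differentiates along the segments on which $r$ is constant.
We call a Borel function \emph{admissible} if it is symmetric in
$(s,t)$ and, on each such segment, it is continuous, vanishes at both
ends, and has a distributional second derivative that is locally
bounded in the interior. The next lemma is proved in the Appendix.

\begin{lemma}\label{volterra}
For all sufficiently small $C>0$ there are symmetric functions $q$ and
$b$ on the quadrant such that
\begin{equation}\label{conv}
rq+q*q=C,\qquad (1+r)b+q*b=q .
\end{equation}
Here $q=\kappa(s/r)/r$ with $\kappa$ continuous and positive on
$[0,1]$, and $|b|\lesssim r^{-1}(1+r)^{-1/2}$. Moreover
$b=Cb_1+C^2b_2+b_3$, where $b_1=1/(r(1+r))$, the functions $b_2$ and
$b_3$ are admissible, and
\[
D^2b_2=\frac1{(1+r)st}\Big(\frac2r+\frac1{1+s}+\frac1{1+t}\Big),\qquad
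|D^2b_3|\lesssim\frac{C^3(1+r)}{r^{3/2}\,(st(1+s)(1+t))^{3/4}} .
\]
\end{lemma}

On the triangle $\cT=\{r<1\}$ define the integrable function
\[
V(s,t)=\frac1{1-r}\,b\Big(\frac s{1-r},\frac t{1-r}\Big).
\]
Correspondingly $V=CV_1+C^2V_2+V_3$, where $V_1=1/r-1$, the functions
$V_2$ and $V_3$ are admissible on $\cT$, and
\begin{gather}
D^2V_2=\frac{1-r}{st}\Big(\frac2r+\frac1{1-s}+\frac1{1-t}\Big),
\label{V2}\\
|D^2V_3|\lesssim C^3\Upsilon,\qquad
\Upsilon:=\frac{(1-r)^{1/2}}{r^{3/2}\,(st(1-r+st))^{3/4}} .\label{V3}
\end{gather}
For $W\in L^1(\cT)$ and polynomials $f$, put
\[
B_Wf(x)=v(x)\int_\cT W(s,t)f''(x+s(1-x)-tx)\,ds\,dt .
\]
Our first goal is to write $B_V$ as a positive mixture of the
operators $T_z-I$.

Cut $[0,\tau]$ at $N-1$ independent uniform points, and let $z$ be the
ranked lengths of the $N$ pieces. Let $U_N^\tau$ be the expectation of
$T_z$. For $r<\tau$ put $\chi_\tau=st/(\tau(\tau-r))$. We write
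$T_{(s,t)}$ for $T_z$ when the nonzero entries of $z$ are $s$ and $t$.

\begin{lemma}\label{blocks}
Let $0<\tau\le1$.

(a) If $W=1_{\{r<\tau\}}$, then $B_W=U_1^\tau-I$.

(b) Let $\Phi(\chi)=\int_0^\chi\Phi'(k)\,dk$, where $\Phi'\ge0$ and
$\int_0^\infty\Phi'(k)(1+k)^{-1}dk<\infty$. Suppose that
$W=-\Phi(\chi_\tau)1_{\{r<\tau\}}$ is integrable. Then
\[
B_W=\sum_{N\ge2}(U_N^\tau-U_1^\tau)\int_0^\infty
\frac{k\,\Phi'(k)}{(1+k)^N}\,dk .
\]

(c) If $W$ is admissible on $\cT$, $D^2W\ge0$ and
$\int_0^rD^2W(s,r-s)\,ds\lesssim r^{-2}$, then
\[
B_W=\frac12\int_\cT D^2W(s,t)\,(T_{(s,t)}-U_1^r)\,ds\,dt .
\]
\end{lemma}

\begin{proof}
We first show that for $k>0$ and $W=1_{\{r<\tau,\,\chi_\tau<k\}}$,
\begin{equation}\label{ridge}
B_W=\sum_{N\ge1}k(1+k)^{-N}U_N^\tau-I .
\end{equation}
Fix $h>0$ and put $k=h/\tau$, so that $W=1_{\{r+st/h<\tau\}}$. Apply
both sides to $f(y)=e^{\lambda(y-x)}$ and evaluate at $x$. The two
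resulting expressions make sense for all $\tau>0$ and are continuous
in $\tau$. We compare their Laplace transforms in $\tau$ at a point
$\omega>|\lambda|$. Put $\alpha=\omega-\lambda(1-x)$ and
$\beta=\omega+\lambda x$. The transform of the left side is
\begin{equation}\label{lap}
\frac{\lambda^2v}\omega\int_0^\infty\!\!\int_0^\infty
e^{-\alpha s-\beta t-\omega st/h}\,ds\,dt
=\frac{\lambda^2v}\omega\int_0^\infty
\frac{he^{-h\varrho}\,d\varrho}{\alpha\beta+\omega\varrho}.
\end{equation}
The mixture on the right side of (\ref{ridge}) is obtained by cutting
$[0,\tau]$ at the points of a Poisson process whose rate $\varrho$ has
density $he^{-h\varrho}$. For fixed $\varrho$, put
$\eta=x/(\alpha+\varrho)+(1-x)/(\beta+\varrho)$. Summing over the
number of pieces, the transform of $\EE e^{\lambda\delta_z}-1$ is
\[
\sum_{N\ge1}\varrho^{N-1}\eta^N-\frac1\omega
=\frac{\alpha+\beta-\omega+\varrho}{\alpha\beta+\omega\varrho}
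-\frac1\omega=\frac{\lambda^2v}{\omega(\alpha\beta+\omega\varrho)} .
\]
This agrees with (\ref{lap}). Expanding in $\lambda$ proves
(\ref{ridge}).

Letting $k\to\infty$ gives (a). Subtracting (a) from (\ref{ridge}) and
integrating against $\Phi'(k)\,dk$ gives (b).

For (c) put $F(s,t)=f(x+s(1-x)-tx)$, so that
$D^2F=f''(x+s(1-x)-tx)$. On a segment, the slopes of $W$ at the two
ends are $\pm\frac12\int D^2W\,ds$. Two integrations by parts and the
symmetry of $W$ give
\[
\int_0^rW\,D^2F\,ds=\frac12\int_0^rD^2W\,
\big(F(s,t)+F(t,s)-F(r,0)-F(0,r)\big)\,ds .
\]
The expression in parentheses, multiplied by $v(x)$, equals
$(T_{(s,t)}-U_1^r)f(x)$.
\end{proof}

Part (c) does not apply to $V$ directly, because $D^2V_2$ is not
integrable along the segments. We correct for this with two functions
of the type in part (b). Put $\ell(\tau)=2\tau^{-2}-1$ and
\[
V_\circ=-\int_r^1\ell(\tau)\log(1+\chi_\tau)\,d\tau,\qquad
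V_*=-\int_r^1\tau^{-2}\,\Phi(\chi_\tau)\,d\tau,
\]
where $\Phi(0)=0$ and $\Phi'(k)=k^{1/4}(1+k)^{-3/4}$. Both functions
are admissible and integrable on $\cT$.

\begin{lemma}\label{convex}
We have $D^2(V_2-V_\circ)\ge0$ and $D^2V_*\gtrsim\Upsilon$. The
integrals of $D^2(V_2-V_\circ)$ and $D^2V_*$ over the segment $s+t=r$
are $\lesssim r^{-2}$.
\end{lemma}

\begin{proof}
Since $1+\chi_\tau=(\tau-s)(\tau-t)/(\tau(\tau-r))$, we have
$D^2V_\circ=\int_r^1\ell(\tau)S_\tau\,d\tau$ with
$S_\tau=(\tau-s)^{-2}+(\tau-t)^{-2}$. Also
\[
\int_r^1S_\tau\,d\tau=\frac{1-r}{st}\Big(\frac s{1-s}+\frac t{1-t}\Big)
=\frac r{st}-\frac1{1-s}-\frac1{1-t}.
\]
Combining this with (\ref{V2}) gives
\[
D^2(V_2-V_\circ)=\frac{2(1-r^2)}{r^2}\Big(\frac1{1-s}+\frac1{1-t}\Big)
+\int_r^1(\ell(r)-\ell(\tau))S_\tau\,d\tau\ge0 .
\]
The integral of this function over the segment is
\[
\frac{4(1-r^2)}{r^2}\log\frac1{1-r}
+\frac4r\int_r^1\frac{\tau+r}{\tau^3}\,d\tau\le\frac{10}{r^2}.
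\]

Next regard $V_*$ as a function of $r$ and $w=st$, and put
$\Gamma=-\partial_wV_*$. Then
\begin{equation}\label{DV}
DV_*=(s-t)\Gamma,\qquad D^2V_*=2\Gamma-(s-t)^2\partial_w\Gamma .
\end{equation}
The substitution $h=\tau(\tau-r)$ gives
\[
\Gamma=\int_0^{1-r}\rho(h)\,\Phi'(w/h)\frac{dh}h,\qquad
\rho(h)=\frac1{\tau^2(2\tau-r)} .
\]
The function $\rho$ decreases from $r^{-3}$ to $1/(2-r)$. Write
$\rho(h)=\nu_r([h,1-r])$, where $\nu_r$ is a positive measure on
$(0,1-r]$ of mass $r^{-3}$. Then
\[
\Gamma=\int\nu_r(dh)\int_{w/h}^\infty\frac{dk}{(k(1+k))^{3/4}},\qquad
-\partial_w\Gamma=\int\frac{h^{1/2}\,\nu_r(dh)}{(w(h+w))^{3/4}} .
\]
In particular $0\le\Gamma\lesssim r^{-3}$. By (\ref{DV}), the integral
of $D^2V_*$ over the segment is $\lesssim r^{-2}$.

The measure $\nu_r$ gives mass $\gtrsim r^{-3}$ to a set on which
$h\asymp r^2(1-r)$. For $r\ge1/2$ take its atom at $1-r$, and for
$r<1/2$ take the values of $h$ with $3r/2\le\tau\le2r$. On this set
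$h+w\lesssim r^2(1-r+w)$. Hence
$-\partial_w\Gamma\gtrsim r^{-2}\Upsilon$, and (\ref{DV}) gives the
lower bound when $|s-t|\ge r/2$. When $|s-t|<r/2$ we have
$w\asymp r^2$ and $1-r+w\asymp1$. The same set then gives
$\Gamma\gtrsim r^{-3}(1-r)^{1/2}\asymp\Upsilon$.
\end{proof}

\begin{proposition}\label{positive}
For all sufficiently small $C$ there is a positive measure $\Xi_V^*$
on $\Delta\setminus\{\mathbf0\}$ with $\int\|z\|^2\,\Xi^*_V(dz)<\infty$
such that $B_V=\int(T_z-I)\,\Xi_V^*(dz)$.
\end{proposition}

\begin{proof}
By (\ref{V3}) and Lemma \ref{convex}, there is an absolute constant
$M$ with $|D^2V_3|\le MC^3D^2V_*$. Write
\[
V=CV_1+(C^2V_\circ-MC^3V_*)+W,\qquad
W=C^2(V_2-V_\circ)+V_3+MC^3V_* .
\]
Then $D^2W\ge0$, and its integral over the segment $s+t=r$ is
$\lesssim C^2r^{-2}$. Also $V_1=\int_0^1\tau^{-2}1_{\{r<\tau\}}d\tau$.
Applying the three parts of Lemma \ref{blocks} to the three terms, we
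get
\[
B_V=\sum_{N\ge1}\int_0^1c_N(\tau)(U_N^\tau-I)\,d\tau
+\frac12\int_\cT D^2W\,(T_{(s,t)}-I)\,ds\,dt,
\]
where, with $\mathrm B$ the beta function,
\begin{align*}
c_N(\tau)&=\frac{C^2\ell(\tau)}{N(N-1)}
-\frac{MC^3}{\tau^2}\,\mathrm B\Big(\frac94,N-\frac32\Big),
\qquad N\ge2,\\
c_1(\tau)&=\frac C{\tau^2}-\sum_{N\ge2}c_N(\tau)
-\frac12\int_0^\tau D^2W(s,\tau-s)\,ds .
\end{align*}
We have $\tau^{-2}\le\ell(\tau)\le2\tau^{-2}$ and
$\mathrm B(9/4,N-3/2)\lesssim N^{-9/4}$. So for small $C$ all the
$c_N$ with $N\ge2$ are positive, and
$c_1(\tau)\ge(C-O(C^2))\tau^{-2}>0$. This defines $\Xi_V^*$. Under it,
$\sum z_i$ has intensity $C\tau^{-2}d\tau$ on $(0,1)$. Hence
$\int\|z\|^2\,\Xi_V^*(dz)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Xi^*$ be the image of $\Xi_V^*(dz)\,\tau^{-1}d\tau$,
$0<\tau<1$, under $(z,\tau)\mapsto\tau z$. Then
$\Xi_0=\|z\|^2\Xi^*$ is a finite measure. Let $L$ and $B$ be given by
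(\ref{gen}) with $\sigma=1$ and $\theta=2$. We verify the two
conditions of Lemma \ref{crit} for the measure $\kappa(x)\,dx$.

For large real $\zeta$ put $\omega=\zeta-x$ and
$f_\zeta(y)=1/(\zeta-y)$. The expansion of $f_\zeta$ in powers of
$1/\zeta$ converges in $C^2[0,1]$. So linear identities for
polynomials are equivalent to the same identities for all $f_\zeta$.
Primes on functions of $\zeta$ denote derivatives in $\zeta$.

\emph{Step 1: transforms.} Put
$g(\zeta)=\int_0^1\kappa(\xi)(\zeta-\xi)^{-1}d\xi$. The Laplace
transform of $q$ at $(\lambda(\zeta-1),\lambda\zeta)$ is
$g(\zeta)/\lambda$. So the first equation in (\ref{conv}) becomes
\begin{equation}\label{ricc}
g^2-g'=\frac C{\zeta(\zeta-1)} .
\end{equation}
Letting $\zeta\to\infty$ gives $\int\kappa=\gamma$. Equation
(\ref{ricc}) is the case $\psi=f_\zeta$ of the identity
\begin{equation}\label{stein}
\int\psi'(x)\kappa(x)\,dx+\iint\psi[x,\xi]\,\kappa(x)\kappa(\xi)\,dx\,d\xi
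=C(\psi(1)-\psi(0)),
\end{equation}
which therefore holds for all polynomials $\psi$.

Put $\delta=s(1-x)-tx$. By Proposition \ref{positive} and the
definition of $\Xi^*$,
\[
Bf_\zeta(x)=v(x)\int_\cT V\int_0^1
\frac{2\tau\,d\tau}{(\omega-\tau\delta)^3}\,ds\,dt
=\frac{v(x)H}\omega,\qquad
H:=\int_\cT\frac{V\,ds\,dt}{(\omega-\delta)^2} .
\]
Now change variables back to the quadrant. With $\hat b$ the Laplace
transform of $b$,
\[
H=\int_0^\infty\!\!\int_0^\infty
\frac{b(s,t)\,ds\,dt}{(\omega+s(\zeta-1)+t\zeta)^2}
=\int_0^\infty\lambda e^{-\lambda\omega}\,
\hat b(\lambda(\zeta-1),\lambda\zeta)\,d\lambda .
\]
Differentiation in $\zeta$ multiplies the Laplace integrand by
$-\lambda(1+r)$. Hence the second equation in (\ref{conv}) gives
\begin{equation}\label{H}
H'-gH=-g/\omega^2 .
\end{equation}

\emph{Step 2: symmetry of $K$.} For $0<x<1$ define the kernel $Q$ by
$v(x)Q(x,dy)=(y-x)^2J(x,dy)$, and put $G=Qf_\zeta(x)$. Since
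$f_\zeta[x,x,y]=\omega^{-2}f_\zeta(y)$, we have
$Bf_\zeta=vG/\omega^2$. So $G=\omega H$, and (\ref{H}) becomes
$\omega(G'-gG)=G-g$. Apply $\partial_\zeta-g$ to both sides. This
gives $\omega(\partial_\zeta-g)^2G=g^2-g'$, and then by (\ref{ricc}),
\begin{equation}\label{G}
\zeta(\zeta-1)(G''-2gG')+CG=C/\omega .
\end{equation}
Define
\[
Sf(x)=-(vf)''(x)-2\int_0^1(vf)[x,x,\xi]\,\kappa(\xi)\,d\xi .
\]
Since
\begin{equation}\label{vf}
v(x)f_\zeta(x)=v(\zeta)f_\zeta(x)+\zeta+x-1,
\end{equation}
we have
$Sf_\zeta=\zeta(\zeta-1)(\partial_\zeta^2-2g\partial_\zeta)f_\zeta$.
Thus (\ref{G}) says that $Q(S+C)=C$. The operator $S+C$ does not raise
degrees, and the coefficient of $x^n$ in $(S+C)x^n$ is
$(n+1+\gamma)(n+2+\gamma)$. So it is invertible on polynomials, and
\begin{equation}\label{Q}
Q=C(S+C)^{-1}.
\end{equation}
Let $F_1=vf_1$ and $F_2=vf_2$ for polynomials $f_1,f_2$. By (\ref{dd})
and by (\ref{stein}) with $\psi=F_1F_2'$,
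\[
\int f_1\,Sf_2\,v\kappa\,dx=\int F_1'F_2'\,\kappa\,dx
+\iint F_1[x,\xi]\,F_2[x,\xi]\,\kappa(x)\kappa(\xi)\,dx\,d\xi .
\]
So $S$ is symmetric with respect to $v\kappa\,dx$. By (\ref{Q}), so is
$Q$. This means that $K(dx,dy)=v(x)\kappa(x)\,dx\,Q(x,dy)$ is
symmetric.

\emph{Step 3: invariance.} Put
\[
Y(\zeta)=\int vH\kappa\,dx=\int\frac{K(dx,dy)}{(\zeta-x)(\zeta-y)},
\qquad Y_0(\zeta)=-\int\partial_x(vf_\zeta)\,\kappa\,dx .
\]
The symmetry of $K$ gives $Y'=-2\int Bf_\zeta\,\kappa\,dx$. Direct
differentiation gives $Y_0'=2\int(L-B)f_\zeta\,\kappa\,dx$. So it
suffices to show that $Y=Y_0$.

By (\ref{vf}) and the symmetry of $\kappa$,
$\int vf_\zeta\,\kappa\,dx=v(\zeta)g+\gamma(\zeta-1/2)$. Integrating
(\ref{H}) against $v\kappa\,dx$ therefore gives
\[
Y'-gY=g\,\big((v(\zeta)g)'+\gamma\big).
\]
By (\ref{stein}) and (\ref{vf}), $Y_0=v(\zeta)g^2+\gamma^2$. Hence, by
(\ref{ricc}),
\[
Y_0'-gY_0-g\,\big((v(\zeta)g)'+\gamma\big)
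=g\,\big(\zeta(\zeta-1)(g^2-g')-\gamma^2-\gamma\big)=0 .
\]
So $Y-Y_0$ is a power series in $1/\zeta$ that solves $y'=gy$. A
leading term $c\zeta^{-j}$ with $c\neq0$ and $j\ge0$ would force
$-j=\gamma$, which is impossible. Thus $Y=Y_0$. By Lemma \ref{crit},
$\gamma^{-1}\kappa(x)\,dx$ is a reversible law.

Finally, compare leading coefficients in (\ref{comm}) for $f=x^n$ and
use (\ref{Q}). This gives
\[
\beta_{n+2}-2\beta_{n+1}+\beta_n
=\frac{\gamma(1+\gamma)}{(n+1+\gamma)(n+2+\gamma)},\qquad n\ge0 .
\]
Since $\beta_0=\beta_1=0$, summation gives (\ref{betan}).
\end{proof}

\begin{remark}
Riccati equations such as (\ref{ricc}) are familiar from the theory of
associated Jacobi polynomials, whose spectral measures also arise from
beta Jacobi ensembles at high temperature; see Trinh and Trinh
\cite{TT}. These polynomials suggested the construction, although the
proof does not use them.
\end{remark}

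\begin{remark}
We do not list all the $\Xi$ for which the symmetric two-type process
is reversible. Our examples have $\theta=2\sigma^2$, and the number of
simultaneous mergers in them is finite but unbounded. We do not know
whether there are examples with $\sigma=0$, or with a bounded number
of simultaneous mergers.
\end{remark}

\section{Appendix}

We prove Lemma \ref{volterra}. Let $\cH$ be the space of admissible
functions that are homogeneous of degree $-1$ and have finite norm
$\sup(rm)^{3/2}|D^2h|$. Let $\cY$ be the space of admissible functions
with finite norm $\sup r^{1/2}(1+r)^{3/2}m^{3/2}|D^2\phi|$. If $\phi$
is admissible and $|D^2\phi|\le E(r)m^{-3/2}$, then
\begin{equation}\label{integ}
\phi(s,t)=-\int_0^{r/2}\min(m,a)\,D^2\phi(a,r-a)\,da,\quad
|D\phi|\le\frac{2E(r)}{m^{1/2}},\quad |\phi|\le4E(r)m^{1/2}.
\end{equation}
In particular $\cH$ and $\cY$ are Banach spaces. Put
\[
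e(r)=r^{-3/2}(1+r)^{-1/2},\qquad
\Theta=\frac{(1+r)^{1/4}}{r^{5/4}\,(m(1+m))^{3/4}} .
\]

\begin{lemma}\label{bilinear}
Let $h,h_1\in\cH$ and $\phi\in\cY$ have norm at most one, and let
$\psi$ be either $h_1/(1+r)$ or $\phi$. Then $h*\psi$, $r^{-1}*\psi$
and $b_1*h$ are admissible, and $D^2$ of each is $\lesssim\Theta$ in
absolute value. Moreover, $h*h_1$ and $r^{-1}*h_1$ are admissible, and
\begin{equation}\label{hom}
|D^2(h*h_1)|+|D^2(r^{-1}*h_1)|\lesssim r^{-5/4}m^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds (\ref{integ}) hold for $h$ with $E(r)=r^{-3/2}$, and for
$\psi$ with $E(r)=e(r)$. For a function $f$ on the quadrant, write
$f_a(u)=f(u,a-u)1_{(0,a)}(u)$. Then
\begin{equation}\label{slice}
(f*\psi)(s,r-s)=\int_0^r(f_a*\psi_{a'})(s)\,da,\qquad a'=r-a,
\end{equation}
with a one-dimensional convolution on the right. All our factors are
$\lesssim1/r$. So the integrand is $\lesssim1/r$, is continuous in
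$s$, and vanishes at $s=0$ and $s=r$. This proves the continuity and
the vanishing at the ends.

We estimate the integral over $a$ of the second derivatives of the
integrand. The estimates below also show that this integral converges
absolutely, locally uniformly in $0<s<r$. This justifies
differentiating (\ref{slice}) in the sense of distributions. By
symmetry take $s=m\le t$. Each contribution will be bounded by a
constant times
\[
\Theta_1=\frac{\log(2r/m)}{r^{3/2}(m(1+m))^{1/2}}\qquad\mbox{or}\qquad
\Theta_2=\frac1{rm^{1/2}(1+m)},
\]
and both of these are $\lesssim\Theta$.

\emph{The convolution $h*\psi$.} For $a<m/2$ put both derivatives on
$\psi_{a'}$. It is evaluated only at distance at least $m/2$ from the
ends of its segment, and $\|h_a\|_1\lesssim1$. The contribution is
$\lesssim e(r)m^{-1/2}\lesssim\Theta_1$. For $a'<m/2$ put both
derivatives on $h_a$, and use $\|\psi_{a'}\|_1\lesssim(1+a')^{-1/2}$.
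The contribution is
$\lesssim(rm)^{-3/2}m(1+m)^{-1/2}\lesssim\Theta_1$.

For $a,a'\ge m/2$ put one derivative on each factor. Write
$s_1+s_2=m$, $t_1+t_2=t$, $a=s_1+t_1$ and $a'=s_2+t_2$. The
contribution is at most a constant times
\[
\iint_{a,a'\ge m/2}a^{-3/2}e(a')\,(s_1^{-1/2}+t_1^{-1/2})
(s_2^{-1/2}+t_2^{-1/2})\,ds_1\,dt_1 .
\]
If $r\le8m$, then $a\asymp a'\asymp r$, and the integral is
$\lesssim r^{-1/2}e(r)\lesssim\Theta_1$. Let $r>8m$. On
$\{a\le r/2\}$ we have $e(a')\asymp e(r)$, $t_2\ge s_2$ and
$a\gtrsim m+t_1$. Integrating first in $t_1$ gives the bound
\[
e(r)\,m^{-1/2}\int_0^m(s_1s_2)^{-1/2}\,ds_1\lesssim\Theta_1 .
\]
On $\{a'\le r/2\}$ exchange the roles of the two factors, using
$a\asymp r$ and $e(a')\lesssim(1+m)^{-1/2}a'^{-3/2}$. This again gives
$\Theta_1$.

\emph{The convolutions $r^{-1}*\psi$ and $b_1*h$.} Write either of
them as $\rho*\varphi$, where $\rho$ is the decreasing radial factor.
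Let $E$ be the function for which $\varphi$ satisfies (\ref{integ}).
In both cases
\begin{equation}\label{rhoE}
\rho(a)E(r)\le a^{-1}(1+a)^{-1/2}r^{-3/2},\qquad a\le r .
\end{equation}
For $a<m/2$ put both derivatives on $\varphi_{a'}$. The contribution
is $\lesssim m^{-3/2}\int_0^ma\rho(a)E(r)\,da\lesssim\Theta_1$. For
$a>m/2$ we use the symmetry of $\varphi$ to write
\[
(\rho_a*\varphi_{a'})''(m)=\rho(a)\big(\varphi_{a'}'(m)+\varphi_{a'}'(t)\big).
\]
The second term vanishes unless $a<m$, and then
$|\varphi_{a'}'(t)|\lesssim E(r)(m-a)^{-1/2}$. It contributes
$\lesssim\rho(m)E(r)m^{1/2}\lesssim\Theta_1$. For $m/2<a\le r/2$ we
have
\[
|\varphi_{a'}'(m)|\lesssim E(r)\big(m^{-1/2}+(t-a)^{-1/2}1_{\{0<t-a<m\}}\big).
\]
By (\ref{rhoE}) this range also contributes $\lesssim\Theta_1$. It
remains to bound
\[
I=\int_m^{r/2}\rho(r-a')\,\varphi_{a'}'(m)\,da' .
\]

If $\varphi=\phi\in\cY$, then (\ref{integ}) with the weight of $\cY$
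gives
\[
|I|\lesssim\frac1r\int_m^\infty
\frac{da'}{a'^{1/2}(1+a')^{3/2}\min(m,a'-m)^{1/2}}\lesssim\Theta_2 .
\]
In the two other cases we use homogeneity. Write $h_1$ or $h$ as
$k(s/r)/r$, so that $k(1)=0$ and $|k(\xi)|\lesssim\xi^{1/2}$. Then
\[
I=-\frac1m\int_m^{r/2}j(a')\,\partial_{a'}\big(k(m/a')\big)\,da',
\]
where $j(a')$ is $1/((r-a')(1+a'))$ or $1/((r-a')(1+r-a'))$. In either
case
\[
j(r/2)\lesssim\frac1{r(1+r)},\qquad
|j'(a')|\lesssim\frac1{r(1+a')^2}+\frac1{r^2(1+m)}
\quad(m\le a'\le r/2).
\]
An integration by parts gives
\[
|I|\lesssim\frac{j(r/2)}{(mr)^{1/2}}
+\int_m^{r/2}\frac{|j'(a')|}{(ma')^{1/2}}\,da'
\lesssim\Theta_1+\Theta_2 .
\]
This proves the first assertion.

To obtain (\ref{hom}), take $\psi=h_1/(1+r)$ and evaluate $h*\psi$ and
$r^{-1}*\psi$ at $(\varepsilon s,\varepsilon t)$. As
$\varepsilon\to0$ these functions converge to $h*h_1$ and
$r^{-1}*h_1$, and $\varepsilon^2\Theta(\varepsilon s,\varepsilon t)$
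converges to $r^{-5/4}m^{-3/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{volterra}]
For radial functions $\rho_1,\rho_2\in\{r^{-1},b_1\}$ we have
\[
\rho_1*\rho_2=\int_0^r\rho_1(a)\rho_2(r-a)\min(m,a,r-a)\,da .
\]
This function is admissible, and
$D^2(\rho_1*\rho_2)=-\rho_1(s)\rho_2(t)-\rho_1(t)\rho_2(s)$. Put
$q_2=-r^{-1}(r^{-1}*r^{-1})$ and $\phi_2=-(r^{-1}*b_1)/(1+r)$. Then
\[
D^2q_2=\frac2{rst},\qquad
D^2\phi_2=\frac1{(1+r)st}\Big(\frac1{1+s}+\frac1{1+t}\Big),
\]
so $q_2\in\cH$ and $\phi_2\in\cY$.

With $q=C/r+h$, the first equation in (\ref{conv}) reads
\[
h=C^2q_2-r^{-1}\big(2C\,r^{-1}*h+h*h\big).
\]
We have $r^{-9/4}m^{-3/4}\le(rm)^{-3/2}$. So by (\ref{hom}), for small
$C$ the right side is a contraction on a ball of radius $O(C^2)$ in
$\cH$. Its fixed point satisfies
\begin{equation}\label{hrem}
|D^2(h-C^2q_2)|\lesssim C^3r^{-9/4}m^{-3/4}.
\end{equation}
By (\ref{integ}), $\kappa=rq=C+O(C^2)$ is continuous and positive.

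With $b=q/(1+r)+\phi$, the second equation in (\ref{conv}) reads
\[
\phi=C^2\phi_2-\frac1{1+r}\Big(C\,r^{-1}*\frac h{1+r}+C\,b_1*h
+h*\frac h{1+r}+C\,r^{-1}*\phi+h*\phi\Big).
\]
Since $m/(1+m)\le r/(1+r)$, we have
$\Theta/(1+r)\le r^{-1/2}(1+r)^{-3/2}m^{-3/2}$. So by Lemma
\ref{bilinear}, for small $C$ the right side is a contraction on
$\cY$. Its fixed point has norm $O(C^2)$ and satisfies
\begin{equation}\label{phirem}
|D^2(\phi-C^2\phi_2)|\lesssim C^3\,\Theta/(1+r).
\end{equation}
The bound on $|b|$ follows from (\ref{integ}). Put
$b_2=q_2/(1+r)+\phi_2$, which has the stated second derivative. Then
\[
b_3=\frac{h-C^2q_2}{1+r}+\phi-C^2\phi_2 ,
\]
and (\ref{hrem}) and (\ref{phirem}) give
\[
|D^2b_3|\lesssim\frac{C^3\,\Theta}r
\asymp\frac{C^3(1+r)}{r^{3/2}\,(st(1+s)(1+t))^{3/4}} .\qedhere
\]
\end{proof}

\end{document}
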